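\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*)}
\usepackage{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Pro{{\mathbb P}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\keywords{Surface singularities, Lipschitz normal embeddings, inner rates, Nash transform, polar curves}
\subjclass{Primary 32S25; Secondary 14B05}

\begin{document}

\title[Polar curves of LNE surface germs]{Polar curves of Lipschitz normally embedded surface germs: a short proof}
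\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belotto da Silva, Fantini, and Pichon showed that the resolution graph of a Lipschitz normally embedded normal surface germ determines its maximal ideal divisor, its inner rates, and the position of its generic polar curve, as well as the blowups needed to reach its Nash transform. We give a short and self-contained proof. The leading term of the embedding along an exceptional curve is a meromorphic map on a compact Riemann surface. One length estimate shows that its poles are simple and have distinct directions, and the theorem follows by counting these poles. We also recover the topological type of the generic discriminant.
\end{abstract}

\maketitle

\section{Introduction}

The distance between two points of a complex analytic germ $(X,0)\subset(\C^n,0)$ can be measured in the ambient space, which gives the \emph{outer metric} $d_{\out}$, or along paths in $X$, which gives the \emph{inner metric} $d_{\inn}$. The germ is \emph{Lipschitz normally embedded} (LNE) if $d_{\inn}\le K d_{\out}$ near $0$ for some constant $K$. A survey of this notion can be found in \cite{FP}.

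Minimal surface singularities are LNE \cite{NPPb}. Their generic polar curves were described in terms of the resolution graph by Spivakovsky \cite{Sp}, and their generic discriminants by Bondil \cite{Bo}. Belotto da Silva, Fantini, and Pichon \cite{BFP} extended both descriptions to every LNE normal surface germ. The purpose of this paper is to give a direct proof of their results.
$$\diamond$$

Let us fix the notation. A \emph{good resolution} $\sigma\colon X_\sigma\to X$ of a normal surface germ is one for which $E=\sigma^{-1}(0)=\bigcup E_v$ is a simple normal crossing divisor (so a smooth germ is blown up at least once). Its dual graph $\Gamma_\sigma$, which may have multiple edges, is weighted by the genera $g(E_v)$ and the self-intersections $E_v^2$. A \emph{divisorial point} is a vertex of some $\Gamma_\sigma$, and a \emph{curvette} of $E_v$ is a smooth curve germ transverse to $E_v$ at a smooth point of $E$.

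The weighted graph determines two cycles. The \emph{fundamental cycle} $Z_{\min}$ is the least nonzero effective cycle whose intersection with each $E_v$ is nonpositive; all its coefficients are positive \cite{Ar}. The \emph{canonical cycle} $Z_{\Gamma}$ is defined by $Z_\Gamma\cdot E_v=2g(E_v)-2-E_v^2$.

The following data depend a priori on the analytic structure. The \emph{maximal ideal divisor} $Z_{\max}=\sum m_vE_v$ is the exceptional part of the divisor of a generic linear form, and we set $l_v=-Z_{\max}\cdot E_v$. If $\Pi$ is the polar curve of a generic projection $\ell\colon(X,0)\to(\C^2,0)$ and $\Pi^*$ is its strict transform, we set $p_v=\Pi^*\cdot E_v$. Two curve germs have \emph{inner contact} $q$ if the inner distance between their traces on the sphere of radius $\epsilon$ is comparable to $\epsilon^q$, and outer contact is defined likewise. The \emph{inner rate} $q_v$ is the inner contact of the images of two general curvettes of $E_v$ \cite{BNP,BFPinner}. An edge $[v,v']$ is \emph{incoming} at $v$ if $q_{v'}<q_v$.

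Write $x\colon X\to\C^n$ for the embedding. A resolution factors through the blowup of the maximal ideal when $[x]\colon X\smallsetminus\{0\}\to\Pro^{n-1}$ extends to it, and through the Nash transform when the Gauss map $\lambda\colon X\smallsetminus\{0\}\to\Gr(2,\C^n)$ does. We call a good resolution \emph{adapted} if both maps extend; every good resolution is dominated by an adapted one. A divisorial point $v$ is an \emph{$\cL$-node} if $[x]$ is nonconstant on $E_v$, and a \emph{$\cP$-node} if $\lambda$ is. Whenever the map in question extends, this means that $l_v>0$, respectively that $p_v>0$. The set of $\cL$-nodes is denoted by $V_\cL$.

Finally, when $[x]$ extends we give an edge $e=[v,v']$ the length $|e|=1/\lcm(m_v,m_{v'})$. Blowing up the corresponding double point creates a vertex of multiplicity $m_v+m_{v'}$ and subdivides $e$ isometrically, while blowing up a smooth point of $E$ adds a leaf. This defines a distance $d$ on the set of divisorial points.

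\begin{theorem}[{\cite[Theorem 1.1]{BFP}}]\label{thm:main}
Let $(X,0)$ be an LNE normal surface germ. Denote by $\pi$ its minimal good resolution, and by $\pi'$ the minimal good resolution factoring through its Nash transform.
\begin{enumerate}
\item\label{m1} The blowup of the maximal ideal is dominated by $\pi$, and $m_v=1$ for every $\cL$-node $v$.
\item\label{m2} We have $Z_{\max}=Z_{\min}$. Hence $\Gamma_\pi$ determines the integers $m_v$ and $l_v$, the set $V_\cL$, and the distance $d$.
\item\label{m3} Every divisorial point $v$ has inner rate $q_v=1+d(v,V_\cL)$.
\item\label{m4} On $\Gamma_\pi$, and on the graph of any other good resolution,
\[
p_v=-E_v\cdot\Big(\sum\nolimits_w(m_wq_w-1)E_w-(Z_\Gamma-Z_{\min})\Big).
\]
At an $\cL$-node this becomes $p_v=2\big(g(E_v)+l_v-1\big)+\varepsilon_v$, where $\varepsilon_v$ counts the edges from $v$ to other $\cL$-nodes. On $\Gamma_{\pi'}$ we have $\varepsilon_v=0$.
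\item\label{m5} The $\cP$-nodes are the vertices $v$ of $\Gamma_{\pi'}$ that have $l_v>1$ or at least two incoming edges.
\item\label{m6} One passes from $\pi$ to $\pi'$ by blowing up, as long as there is one, a double point whose edge $e=[v,v']$ satisfies $|q_v-q_{v'}|<|e|$. These edges are exactly those with a $\cP$-node in their interior. This $\cP$-node $w$ is unique, and $q_w=(|e|+q_v+q_{v'})/2$.
\end{enumerate}
\end{theorem}

The proof gives a little more: the inequality in \ref{m6} holds exactly when $q_v=q_{v'}$, and one blowup at each such double point of $X_\pi$ already yields $\pi'$.

\begin{remark}
Our statement departs from the wording of \cite{BFP} in three places. First, the term $\varepsilon_v$ is missing there. It is needed on $\Gamma_\pi$: the singularity $A_2$ has two adjacent $\cL$-nodes with $g(E_v)=0$ and $l_v=p_v=1$. Second, \ref{m5} is stated there with two distinct neighbours in place of two edges. The two conditions agree in the absence of multiple edges, and the one with edges is what is proved in \cite[\S6]{BFP}. Third, the length $|e|$ in \ref{m6} is written there as $d(v,v')$.
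\end{remark}

The proof in \cite{BFP}, which is the only one we know of, transports $\Gamma_{\pi'}$ to the plane by a generic projection. It compares different projections through an equiresolution of the family of discriminants. It also relies on the theorem of Fernandes and Sampaio on tangent cones \cite{FS}, the geometric decomposition of \cite{BNP}, a result on outer contacts from \cite{NPPa}, and the Laplacian and local degree formulas of \cite{BFPinner}. Cherik \cite{Ch} later simplified one of these inputs, deriving the Laplacian formula from adjunction.

Our proof of Theorem~\ref{thm:main} assumes none of these results, and needs only standard facts on resolutions of surfaces. Along $E_v$ we expand $x$ in powers of $t=h^{1/m_v}$, where $h$ is a generic linear form, and we study the first nonconstant coefficient $\Phi$. If $v$ is not an $\cL$-node, the poles of $\Phi$ lie over the incoming edges, and their orders are the slopes of the inner rate (Lemma~\ref{lem:poles}). On an LNE germ these poles are simple and have distinct directions (Proposition~\ref{prop:LNE}). The first property gives \ref{m3} and the second gives \ref{m5}.

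Several ingredients come from earlier work. The expansion in $t$ and its relation to inner rates appear in \cite[\S2]{Ch} and in the work of Nagy and N\'emethi \cite{NN}, who also use the cyclic cover defined by $h^{1/m_v}$. The normal form at a double point is that of Hsiang and Pati \cite{HP}. Proposition~\ref{prop:LNE} is modelled on two known facts: the LNE property passes to tangent cones \cite{FS}, and an LNE affine curve is transverse to the hyperplane at infinity \cite{CGM}. The adjunction argument for \ref{m4} is Cherik's, and the elementary deductions of \ref{m1}, \ref{m2}, and \ref{m6} are close to those of \cite{BFP}. What we add is the analysis of the poles of $\Phi$, which replaces the study of generic projections.

\medskip

Combined with two general facts about normal surfaces, the same analysis gives the second result of \cite{BFP}. An explicit version is Theorem~\ref{thm:disc}.

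\begin{theorem}[{\cite[Theorem 1.2]{BFP}}]\label{thm:main2}
For an LNE normal surface germ, the embedded topological type of the generic discriminant $\Delta=\ell(\Pi)$ depends only on $\Gamma_\pi$.
\end{theorem}

\section{Leading terms along an exceptional curve}\label{sec:leading}

In this section we define the map $\Phi$ and show that it controls inner distances. Here $(X,0)$ is any normal surface germ and $\rho\colon X_\rho\to X$ is an adapted resolution. Functions on $X$ and their pullbacks are denoted by the same letter.

\medskip

Fix a generic linear form $h$ of norm one. The strict transform $h^*$ of $\{h=0\}$ is the preimage under $[x]$ of a generic hyperplane, so it avoids the double points of $E$, and it meets $E_v$ only if $v$ is an $\cL$-node. Moreover $h$ vanishes identically on no plane of $\lambda(E)$, because $\dim\lambda(E)\le1$ and vanishing on a given plane is a condition of codimension two.

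Locally along $E$ we can write $(dx_i\wedge dx_j)_{i,j}=\Lambda\,\omega$, where $\Lambda$ is a nowhere zero Pl\"ucker vector for $\lambda$ and $\omega$ is a holomorphic $2$-form with no zeros outside $E$. Contracting with $h$ gives
\begin{equation}\label{eq:nash}
dh\wedge dx=\xi\,\omega,\qquad\text{with $\xi$ holomorphic and valued in $\C^n\smallsetminus\{0\}$.}
\end{equation}
As $h'$ runs over the linear forms, the divisors $\{h'(\xi)=0\}$ thus form a linear system without base points. By Bertini's theorem its generic member is a disjoint union of curvettes avoiding $h^*$. This member is the curve $\Pi^*$ for $\ell=(h,h')$.

Fix a vertex $v$ and put $m=m_v$. Define the integer $a=a_v$ by requiring that $dh\wedge dx$ vanish to order $m+a-1$ along $E_v$. Remove from $X_\rho$ the curve $h^*$ and the components of $E$ other than $E_v$, and let $E_v^\circ$ be what is left of $E_v$. On the remaining open set the divisor of $h$ is $mE_v^\circ$. The germs of $m$-th roots of $h$ therefore form an unramified covering $Y_v$ of this set, of degree $m$, which carries a function $t$ with $t^m=h$. A point of $Y_v$ with $t\ne0$ is just a point of $X\smallsetminus\{h=0\}$ together with an $m$-th root of the value of $h$ there. The smooth curve
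\[
F_v=\{t=0\}\subset Y_v
\]
is a covering of $E_v^\circ$ of degree $m$, possibly disconnected.

In local coordinates $(t,s)$ at a point of $F_v$ we have $dh\wedge dx=mt^{m-1}\partial_sx\,dt\wedge ds$. So $\partial_sx$ vanishes to order exactly $a$ along $F_v$: in the Taylor series of $x$ in $t$, the first coefficient that depends on $s$ is that of $t^a$. Near each component of $F_v$ we obtain a unique decomposition
\begin{equation}\label{eq:expansion}
x=\phi(t)+t^a\,\Phi,
\end{equation}
where $\phi\in\C[t]^n$ has degree less than $a$, and $\Phi$ is holomorphic and nonconstant on that component. We call $\Phi|_{F_v}$ the \emph{leading term} at $v$, and we write $\phi_z$ for the polynomial attached to the component containing a point $z$.

Since $x/h$ is holomorphic on $Y_v$, we have $a\ge m$. Equality holds if and only if $x/h$ is nonconstant on $E_v^\circ$, that is, if and only if $v$ is an $\cL$-node. In that case $\phi=0$ and $\Phi=x/h$. Otherwise $x/h$ is constant on $F_v$.

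By a \emph{section} through $z\in F_v$ we mean a holomorphic germ $\gamma\colon(\C,0)\to(Y_v,z)$ with $t(\gamma(\tau))=\tau$. Distances between points of $Y_v$ are those between their images in $X$.

\begin{lemma}\label{lem:distance}
Let $\gamma$ and $\gamma'$ be sections through distinct points $z$ and $z'$ of $F_v$. Let $D\subset F_v\smallsetminus\{z'\}$ be a closed disc with $z$ in its interior, and set
\[
r=\min_{\partial D}\|\Phi-\Phi(z)\|,\qquad M=2^{1+a/m}\big(1+\max_D\|x/h\|\big).
\]
Then for all small $\tau\neq0$ we have
\[
d_{\inn}\big(\gamma(\tau),\gamma'(\tau)\big)\ge\min\big\{|\tau|^m/2,\ r|\tau|^a/M\big\}.
\]
\end{lemma}

Note that $D$ can always be chosen so that $r>0$, since the fibres of $\Phi|_{F_v}$ are discrete.

\begin{proof}
We may assume $r>0$. As $t$ is a submersion along $F_v$, we can thicken $D$ to a compact tube $N\cong D\times\{|t|\le\epsilon\}$ on which \eqref{eq:expansion} holds. For small $\tau$ it contains $\gamma(\tau)$ but not $\gamma'(\tau)$.

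Consider a path in $X$ of length $L<|\tau|^m/2$ between the images of these two points. Along it $h$ stays in the disc $\{|h-\tau^m|<|\tau|^m/2\}$. The branch of $h^{1/m}$ on this disc with value $\tau$ at the centre lifts the path to $Y_v$. The lift goes from $\gamma(\tau)$ to $\gamma'(\tau)$ and satisfies $2^{-1/m}|\tau|\le|t|\le2|\tau|$. It must therefore leave $N$ through $\partial D\times\{|t|\le2|\tau|\}$, and when it first does so $\Phi$ has moved by at least $r-o(1)$ as $\tau\to0$.

On the other hand, differentiating \eqref{eq:expansion} gives
\[
t^a\,d\Phi=dx-\beta\,dh,\qquad \beta=\frac{\phi'(t)+at^{a-1}\Phi}{mt^{m-1}}.
\]
Whether $a=m$ or $a>m$, the map $\beta$ is holomorphic on $N$ and equals $x/h$ on $D$. Since $|dh|\le\|dx\|$, integration along the path up to its first exit from $N$ yields
\[
r-o(1)\le2^{a/m}|\tau|^{-a}\big(1+\max_D\|x/h\|+o(1)\big)L.
\]
The error terms do not depend on the path, so $L\ge r|\tau|^a/M$ for small $\tau$.
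\end{proof}

We recover the known expression for the inner rate (compare \cite[\S2]{Ch} and \cite[\S2]{NN}).

\begin{corollary}\label{cor:rate}
We have $q_v=a_v/m_v$. In particular $m_vq_v$ is an integer and $q_v\ge1$, with equality exactly at the $\cL$-nodes.
\end{corollary}

\begin{proof}
Take curvettes through two distinct points of $E_v^\circ$. On each of them $\|dx\|$ and $|dh|$ are comparable, so by sliding an endpoint along a curvette we may measure their contact on the fibres $\{h=\tau^m\}$ instead of on spheres. Each curvette lifts to $m$ sections. By Lemma~\ref{lem:distance}, the distance between any lift of the first and any lift of the second is at least a positive constant times $|\tau|^a$. Conversely, choose two lifts meeting the same component of $F_v$, join them by a path in $F_v$, and push this path into $\{t=\tau\}$. There $dx=\tau^ad\Phi$, so its length is $O(|\tau|^a)$.
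\end{proof}

\section{Poles of the leading term}\label{sec:poles}

We keep the notation of the previous section. We first locate the poles of $\Phi$ and relate $\Phi$ to the Gauss map, and then we bring in the LNE hypothesis.

\medskip

Complete $F_v\to E_v^\circ$ to a branched covering $\overline F_v\to E_v$ of compact Riemann surfaces. Every component of $\overline F_v$ maps onto $E_v$. If $v$ is not an $\cL$-node, the added points all lie over double points of $E$, and we say that they lie over the corresponding edges. The \emph{direction} of a pole of a $\C^n$-valued meromorphic map is the line spanned by its leading Laurent coefficient.

\begin{lemma}\label{lem:poles}
Let $e=[v,v']$ be an edge of $\Gamma_\rho$. Then $q_v\ne q_{v'}$, and $\overline F_v$ has $\gcd(m_v,m_{v'})$ points over $e$. If $q_v<q_{v'}$, the leading term $\Phi$ is holomorphic at these points. If $q_v>q_{v'}$, they are all poles of order $(q_v-q_{v'})/|e|$, and they all have the same direction.
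\end{lemma}

\begin{proof}
Put $m'=m_{v'}$, $a'=a_{v'}$, and $k=\gcd(m,m')$. Choose coordinates $(u,s)$ at the double point with $E_v=\{u=0\}$ and $h=u^ms^{m'}$, and expand $x=\sum c_{ij}u^is^j$. Dividing \eqref{eq:nash} by $h\,\frac{du}{u}\wedge\frac{ds}{s}$, we find that
\[
\sum(mj-m'i)\,c_{ij}u^is^j
\]
is the product of $u^as^{a'}$ and a nowhere zero holomorphic vector. Thus $ma'\ne m'a$, which says that $q_v\neq q_{v'}$. Moreover $c_{aa'}\ne0$, and $u^as^{a'}$ divides every monomial of $x$ with $mj\ne m'i$. The other monomials are powers of $u^{m/k}s^{m'/k}$, which is a $k$-th root of $h$. Hence
\begin{equation}\label{eq:HP}
x=\psi(h^{1/k})+u^as^{a'}\eta(u,s),\qquad\eta(0,0)\ne0,
\end{equation}
for convergent power series $\psi$ and $\eta$.

On $Y_v$ put $\theta=t/u$. Near the double point, $F_v$ is the punctured curve $\theta^m=s^{m'}$. It has $k$ branches, on each of which $s$ has order $m/k$ and $\theta$ has order $m'/k$. Near each branch the term $\psi(h^{1/k})$ is a power series in $t$ alone, so comparison with \eqref{eq:expansion} gives
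\[
\Phi=\text{constant}+\theta^{-a}s^{a'}\eta(0,s)
\]
on that branch. The second term has order $(ma'-m'a)/k=(q_{v'}-q_v)/|e|$, and its leading coefficient is proportional to $\eta(0,0)$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Suppose that $v$ is not an $\cL$-node, and let $C$ be a component of $\overline F_v$. Then $v$ has an incoming edge, and $v$ is a $\cP$-node if and only if the image of $\Phi|_C$ lies in no affine line.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poles}, the nonconstant map $\Phi$ is meromorphic on the compact curve $C$. It thus has a pole, which lies over an incoming edge.

In coordinates $(t,s)$, the tangent plane to $X$ is spanned by $\partial_tx/(mt^{m-1})$ and $t^{-a}\partial_sx=\partial_s\Phi$. On $F_v$ the first vector is the constant $b=x/h$, for which $h(b)=1$, while the second lies in $\ker h$. At a general point of $C$ we therefore have $\lambda=\C b\oplus\C\,\partial_s\Phi$ and $\lambda\cap\ker h=\C\,\partial_s\Phi$. So $\lambda$ is constant on $E_v$ exactly when the tangent direction of $\Phi|_C$ is constant.
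\end{proof}

The next proposition is the only place in the proof of Theorem~\ref{thm:main} where the two metrics are compared.

\begin{proposition}\label{prop:LNE}
Assume that $(X,0)$ is LNE, and let $v$ be a vertex of $\Gamma_\rho$.
\begin{enumerate}[label=(\alph*)]
\item\label{inj} The map $z\mapsto\big(\phi_z,\Phi(z)\big)$ is injective on $F_v$.
\item\label{simple} If $v$ is not an $\cL$-node, then all poles of $\Phi$ on $\overline F_v$ are simple, and distinct poles with the same polynomial $\phi$ have distinct directions.
\end{enumerate}
\end{proposition}

\begin{proof}
In the setting of Lemma~\ref{lem:distance}, suppose that $\phi_z=\phi_{z'}$. By \eqref{eq:expansion}, the outer distance between $\gamma(\tau)$ and $\gamma'(\tau)$ is $|\tau|^a\big(\|\Phi(z)-\Phi(z')\|+o(1)\big)$. The lemma and the inequality $d_{\inn}\le Kd_{\out}$ then give
\begin{equation}\label{eq:key}
\min\big\{|\tau|^{m-a}/2,\ r/M\big\}\le K\|\Phi(z)-\Phi(z')\|+o(1)\qquad(\tau\to0).
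\end{equation}
Choosing $D$ with $r>0$ and recalling that $a\geq m$, we obtain \ref{inj}.

If $v$ is not an $\cL$-node, then $a>m$, and $M$ does not depend on $D$ because $x/h$ is constant on $F_v$. In the limit, \eqref{eq:key} becomes
\begin{equation}\label{eq:key2}
r\le KM\,\|\Phi(z)-\Phi(z')\|.
\end{equation}
Suppose that \ref{simple} fails. Then for some polynomial $\phi$ and some unit vector $c$, the orders of the poles with polynomial $\phi$ and direction $\C c$ add up to at least two. Near these poles, the scalar function $y=\langle\Phi,c\rangle$ is meromorphic with the same pole orders, and $\Phi=yc+o(|y|)$. For large $R>0$ we can thus find two disjoint discs $D,D'\subset F_v$, tending to these poles as $R\to\infty$, which $y$ maps isomorphically onto $\{|y-R|\le R/2\}$. Let $z\in D$ and $z'\in D'$ be the points where $y=R$. Then $r\ge R/2$ while $\|\Phi(z)-\Phi(z')\|=o(R)$, contradicting \eqref{eq:key2}.
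\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on $(X,0)$ is LNE. We will use twice the following standard remark. Let $\sigma$ be a good resolution and $\rho$ an adapted one dominating it. The fibres of $X_\rho\to X_\sigma$ are connected, and a holomorphic map on $X_\rho$ descends near a point $p\in X_\sigma$ if and only if it is constant on the fibre over $p$. So $p$ is a point of indeterminacy of $[x]$, respectively of $\lambda$, if and only if the curve of some $\cL$-node, respectively of some $\cP$-node, is contracted to $p$.

\begin{proof}[Proof of \ref{m1}]
At an $\cL$-node $v$ we have $\phi=0$, and $\Phi=x/h$ factors through the covering $F_v\to E_v^\circ$ of degree $m_v$. Proposition~\ref{prop:LNE}\ref{inj} forces $m_v=1$.

Suppose that $[x]$ has a point of indeterminacy $p\in X_\pi$. Then the coordinates $x_i$ still vanish at $p$ after division by a local equation of $Z_{\max}$, so they vanish there to order at least two. Every curve contracted to $p$ then has multiplicity at least two. But one of these curves corresponds to an $\cL$-node, a contradiction.
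\end{proof}

It follows that $[x]$ extends to every good resolution, and that $\pi'$ is adapted.

\begin{proof}[Proof of \ref{m2}]
On any good resolution, the cycle $Z=Z_{\max}-Z_{\min}$ is effective by the minimality of $Z_{\min}$. Its coefficients at the $\cL$-nodes vanish by \ref{m1}, and $Z_{\max}\cdot E_v=0$ at all other vertices. Hence $Z\cdot Z_{\max}=0$ and $Z^2=-Z\cdot Z_{\min}\ge0$. The intersection form is negative definite, so $Z=0$.
\end{proof}

\begin{proof}[Proof of \ref{m3}]
Take an adapted resolution $\rho$ having $v$ as a vertex. By Lemma~\ref{lem:poles}, every edge is incoming at one of its ends. That end has inner rate greater than $1$, so it is not an $\cL$-node, and the poles over the edge are simple by Proposition~\ref{prop:LNE}\ref{simple}. This means that
\begin{equation}\label{eq:slope}
|q_w-q_{w'}|=|e|\qquad\text{for every edge $e=[w,w']$ of $\Gamma_\rho$.}
\end{equation}
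Since the $\cL$-nodes have inner rate $1$, every path from $v$ to $V_\cL$ has length at least $q_v-1$. By Lemma~\ref{lem:gauss} we can descend from $v$ along incoming edges until we reach $V_\cL$, and this path has length exactly $q_v-1$.
\end{proof}

\begin{proof}[Proof of \ref{m4}]
Let $\ell=(h,h')$ be generic. By \eqref{eq:nash} and Corollary~\ref{cor:rate}, the divisor of the $2$-form $dh\wedge dh'$ is
\[
Z_{\max}+\sum\nolimits_w(m_wq_w-1)E_w+\Pi^*
\]
on an adapted resolution, and hence, by pushing forward, on any good resolution. By adjunction its intersection with $E_v$ is $Z_\Gamma\cdot E_v$. As $Z_{\max}=Z_{\min}$, this is the first formula.

Let $v$ be an $\cL$-node, so that $m_v=q_v=1$. For a neighbour $w$ of $v$, part \ref{m3} gives $m_w\le m_wq_w\le m_w+1$. The integer $m_wq_w-1$ is thus $m_w-1$ if $w$ is an $\cL$-node, and $m_w$ otherwise. Therefore
\[
E_v\cdot\sum\nolimits_w(m_wq_w-1)E_w=E_v\cdot(Z_{\max}-E_v)-\varepsilon_v=-l_v-E_v^2-\varepsilon_v,
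\]
and substitution gives $p_v=2\big(g(E_v)+l_v-1\big)+\varepsilon_v$. On an adapted resolution $\varepsilon_v=0$, by \eqref{eq:slope}.
\end{proof}

\begin{proof}[Proof of \ref{m5}]
We prove the statement on any adapted resolution. An $\cL$-node has no incoming edge and satisfies $p_v=2\big(g(E_v)+l_v-1\big)$. This is positive if $l_v>1$. If $l_v=1$, then $[x]$ maps $E_v$ isomorphically onto a line, so $g(E_v)=0$ and $p_v=0$.

Now let $v$ be any other vertex, so that $l_v=0$, and let $C$ be a component of $\overline F_v$. Over each incoming edge, $\Phi|_C$ has at least one pole, and all such poles share a direction. By Proposition~\ref{prop:LNE}\ref{simple}, $\Phi|_C$ therefore has exactly one pole for each incoming edge, and these poles are simple with distinct directions. If there are two or more, the image of $\Phi|_C$ lies in no line. If there is only one, with direction $\C c$, then the induced map $C\to\C^n/\C c$ has no pole and is constant, so the image lies in a line. Lemma~\ref{lem:gauss} concludes the proof.
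\end{proof}

\begin{proof}[Proof of \ref{m6}]
Let $\sigma$ be a good resolution and $\rho$ an adapted one dominating it. The graph $\Gamma_\rho$ arises from $\Gamma_\sigma$ by subdividing edges and attaching trees, each at a single point, and by \ref{m1} no new vertex is an $\cL$-node. By \eqref{eq:slope}, the function $q=1+d(\,\cdot\,,V_\cL)$ is strictly monotone on each edge of $\Gamma_\rho$. So by \ref{m5} a new vertex is a $\cP$-node if and only if $q$ decreases from it in at least two directions.

On an attached tree, $q$ increases with the distance from the point of attachment. On an edge $e=[v,v']$ of $\Gamma_\sigma$, its value at arc length $\delta$ from $v$ is
\begin{equation}\label{eq:tent}
\min\{q_v+\delta,\ q_{v'}+|e|-\delta\}.
\end{equation}
The $\cP$-nodes which are not vertices of $\Gamma_\sigma$ are therefore the interior maxima of the functions \eqref{eq:tent}. Such a maximum exists if and only if $|q_v-q_{v'}|<|e|$. It is then unique, with value $(|e|+q_v+q_{v'})/2$. By the remark opening this section, the double points given by these edges are precisely the points of indeterminacy of $\lambda$ on $X_\sigma$. Since $\pi'$ is obtained from $\pi$ by blowing up points of indeterminacy of $\lambda$ until none is left, this proves \ref{m6}.

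Finally, $q_v-q_{v'}\in|e|\,\Z$ by Corollary~\ref{cor:rate}, so the inequality means that $q_v=q_{v'}$. Blowing up such a double point creates a vertex whose inner rate is strictly larger, by \eqref{eq:tent}. Neither of the two new edges satisfies the inequality, so one blowup is enough.
\end{proof}

\section{Discriminant curves}\label{sec:disc}

In this last section we deduce Theorem~\ref{thm:main2}. We use two published facts, valid for every normal surface germ, which also enter the proof in \cite{BFP}.
\begin{itemize}
\item[(T)] A generic projection $\ell$ restricts to a homeomorphism $\Pi\to\Delta$ which is bilipschitz for the outer metrics \cite[V, Lemme-cl\'e 1.2.2, and pp.~352--354]{Te}.
\item[(C)] On an adapted resolution, the images of two disjoint curvettes of $E_v$ and $E_{v'}$ have inner contact $q_{v,v'}$. Here $q_{v,v'}$ is the maximum, over all paths from $v$ to $v'$, of the least inner rate of a vertex of the path \cite[Proposition 15.3]{NPPa}.
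\end{itemize}
By (T), the branches of $\Delta$ correspond to those of $\Pi$, so $p_v$ of them are attached to each vertex $v$ of $\Gamma_{\pi'}$. The embedded topological type of a plane curve is given by the characteristic exponents of its branches and by their pairwise outer contacts. In view of Theorem~\ref{thm:main}, it therefore suffices to prove the following.

\begin{theorem}\label{thm:disc}
Let $(X,0)$ be an LNE normal surface germ. Two distinct branches of $\Delta$ attached to vertices $v$ and $v'$ of $\Gamma_{\pi'}$ have outer contact $q_{v,v'}$.

Let $v_0,\dots,v_k=v$ be a path in $\Gamma_{\pi'}$ starting at an $\cL$-node, along which the inner rate increases. Set $n_i=\gcd(m_{v_i},m_{v_{i+1}})$ for $i<k$, and $n_k=m_v$. Then the characteristic exponents of a branch attached to $v$ are the $q_{v_i}$ with $1\le i\le k$ and $n_i>n_{i-1}$.
\end{theorem}

\begin{proof}
The first assertion follows from (T) and (C), since inner and outer contacts agree on $X$.

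Call \emph{index} of a $\C^n$-valued Puiseux series in $h$ the least common denominator of its exponents, which is also the number of its conjugates. The exponents at which the index of the truncations jumps are the orders of the differences between conjugates. By (T), $\ell$ preserves these orders. So it is enough to find the jumps for an expansion $\gamma$ of the corresponding branch of $\Pi$.

For a vertex $w$, regard the polynomials $\phi_z$, for $z\in F_w$, as Puiseux series in $h$. They form a single conjugacy class $S_w$, because the deck transformations of $Y_w$ given by the $m_w$-th roots of unity permute the components of $F_w$ transitively. Let $e=[w,w']$ be incoming at $w$. By \eqref{eq:HP}, the classes $S_w$ and $S_{w'}$ are obtained by truncating the conjugates of the same series $\psi$ below $q_w$ and below $q_{w'}$ respectively. The $\gcd(m_w,m_{w'})$ poles over $e$ have the same direction, so their polynomials are distinct by Proposition~\ref{prop:LNE}\ref{simple}. Every component of $\overline F_w$ contains one of these poles, so $S_w$ has exactly $\gcd(m_w,m_{w'})$ elements.

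Our branch is the image of a curvette through a point of $E_v^\circ$, so the truncation $\gamma_{<q_v}$ belongs to $S_v$ by \eqref{eq:expansion}. Descending the path, we see that for $1\le i\le k$ the truncation $\gamma_{<q_{v_i}}$ belongs to $S_{v_i}$ and has index $n_{i-1}$. Its exponents, like $q_{v_i}$ itself, lie in $\frac1{m_{v_i}}\Z$. Since $q_{v_i}-q_{v_{i-1}}\le1/m_{v_i}$ by \eqref{eq:slope}, none of them exceeds $q_{v_{i-1}}$.

Thus $\gamma$ has no exponent strictly between two consecutive rates of the path, and $\gamma_{\le q_{v_i}}$ has index $n_i$ for $i<k$. Finally, $\gamma_{\le q_v}$ has $m_v=n_k$ distinct conjugates by Proposition~\ref{prop:LNE}\ref{inj}, and there is no later jump because $\gamma$ is a series in $h^{1/m_v}$. As $n_0=1$, the theorem follows.
\end{proof}

\end{document}
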